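# A short proof that n − 1 sweeps of Similarity-First Search recognize Robinsonian matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent and Seminaroti proved that $n-1$ sweeps of Similarity-First Search put any $n\times n$ Robinsonian matrix into Robinson form. We give a short, self-contained proof. Count the largest number of nonempty prefixes that a sweep shares with a Robinson order. This number is at least $2$ for the first sweep, and it grows with every sweep until it reaches $n$. The same lemmas show that $2L-1$ sweeps suffice if the matrix has at most $L$ distinct off-diagonal entries. The case $L=2$ is Corneil's three-sweep theorem for unit interval graphs.

## 1. Introduction

Let $A$ be a real symmetric matrix indexed by a set $V$ of $n$ *vertices*. Diagonal entries play no role. A linear order $\pi$ of $V$ is *Robinson* if

$$A_{xz}\le\min\{A_{xy},A_{yz}\}\qquad\text{whenever }x<_\pi y<_\pi z.$$

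The matrix is *Robinsonian* if it has a Robinson order.

*Similarity-First Search* (SFS) visits the vertices one at a time. When $u_1,\dots,u_k$ have been visited, in this order, each unvisited vertex $x$ has the *label* $(A_{u_1x},\dots,A_{u_kx})$. The search next visits any unvisited vertex whose label is lexicographically largest. An order obtained in this way is an *SFS order*. Given an order $\sigma$, let $\sigma^+$ be the SFS order obtained by breaking every tie in favour of the vertex that comes last in $\sigma$.

These are the procedures SFS and SFS$_+$ of Laurent and Seminaroti [8], whose queue lists the classes of equal label in decreasing order. Their main result is the following.

**Theorem 1** ([8, Theorem 5.2]). *Let $n\ge2$, let $\sigma_0$ be any SFS order of $A$, and let $\sigma_{i+1}=\sigma_i^+$ for $i\ge 0$. Then $A$ is Robinsonian if and only if $\sigma_{n-2}$ is a Robinson order.*

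### Previous work

The bound of $n-1$ sweeps is tight, by examples of Tanigawa [8, Section 5.4]. For $0/1$ matrices, SFS is lexicographic breadth-first search (LBFS), and Corneil [2] proved that three sweeps suffice. Dusart and Habib [3] proved that $n$ sweeps of LBFS recognize cocomparability graphs. Robinsonian matrices can also be recognized in optimal $O(n^2)$ time, by algorithms of Préa and Fortin [7] and of Carmona, Chepoi, Naves and Préa [1]. Those algorithms are different, and their analyses do not give Theorem 1.

The only proof of Theorem 1 that I know is the original one. It has four stages:

1. It characterizes the end vertices of Robinson orders, and pairs of opposite end vertices, by paths avoiding a vertex.
2. It proves a Path Avoiding Lemma by a double induction.
3. It develops similarity layers and proves two flipping theorems.
4. It studies "3-good" sweeps in order to delete both end vertices and apply induction.

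### What is new

The main contribution is a proof of Theorem 1 by a potential function (Sections 2 and 3). It uses three short lemmas and no outside result. It needs no avoiding paths, no characterization of end vertices, no similarity layers and no 3-good sweeps. It only ever compares one sweep with the next.

In Section 5, which is not needed for Theorem 1, the same lemmas give a bound that appears to be new.

**Theorem 2.** *If $A$ is Robinsonian and has at most $L$ distinct off-diagonal entries, then $\sigma_{2L-2}$ is a Robinson order.*

Several ingredients have precedents. Lemma 1 is the standard substitution argument, which appears in [9]. The statement of Lemma 2 is [8, Theorem 3.7], where it is deduced from the Path Avoiding Lemma and the characterization of end vertices; we prove it directly. Lemma 3(b) adapts the layer-flipping argument of [8, Theorem 4.8] to a different partition. Refining an ordered partition until only modules remain is a familiar idea in transitive orientation [6]; compare also [3].

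## 2. Three lemmas

A *prefix* of an order is an initial segment, regarded as a set. We write $\bar\pi$ for the reverse of $\pi$, and $\pi|_M$ and $A[M]$ for restrictions to $M\subseteq V$. Reverses and restrictions of Robinson orders are Robinson.

A vertex $u\notin M$ is *constant on* $M$ if $A_{ux}$ has the same value for all $x\in M$. The set $M$ is a *module* if every vertex outside $M$ is constant on $M$. If $U$ is a prefix of an SFS order, the *$U$-labels* are the labels just after $U$ has been visited.

Three facts follow at once from the definition of the search.

**(F1)** *If $U$ is a prefix of an SFS order $\sigma$, the $U$-labels are lexicographically nonincreasing along $\sigma|_{V\setminus U}$.* Indeed, appending coordinates preserves a strict inequality between labels.

**(F2)** *If $x$ precedes $y$ in both $\sigma$ and $\sigma^+$, then $A_{ux}>A_{uy}$ for some $u<_{\sigma^+}x$.* Indeed, $x$ would have lost a tie with $y$.

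**(F3)** *If $M$ is a module and $\sigma$ is an SFS order, then $\sigma|_M$ is an SFS order of $A[M]$, and $\sigma^+|_M=(\sigma|_M)^+$.* Indeed, coordinates coming from outside $M$ never affect a comparison between two vertices of $M$.

**Lemma 1 (substitution).** *Let $M$ be a module and let $\rho$ be a Robinson order of $M$.*

*(a) Suppose that $z\in M$ and*

$$A_{xy}\ge A_{uz}\qquad\text{for all distinct }x,y\in M\text{ and all }u\notin M.\tag{1}$$

*Then replacing $z$ by $\rho$ in a Robinson order of $(V\setminus M)\cup\{z\}$ gives a Robinson order of $V$.*

*(b) If $M$ is an interval of a Robinson order of $V$, then reordering this interval by $\rho$ gives a Robinson order.*

*Proof.* Triples inside $M$ satisfy the Robinson inequality because $\rho$ is Robinson. So do triples with at most one vertex in $M$, since that vertex can be replaced by $z$. In any other triple, two vertices $x,y\in M$ lie on the same side of a vertex $u\notin M$, and the Robinson inequality is exactly (1). This proves (a). The last observation also shows that (1) holds in the situation of (b), so (b) follows from (a). ∎

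**Lemma 2 (last vertex).** *If $A$ is Robinsonian, the last vertex $z$ of an SFS order $\sigma$ is the last vertex of some Robinson order.*

*Proof.* We use induction on $n$, the case $n=1$ being trivial. Choose a Robinson order $\pi$ in which the first vertex of $\sigma$ precedes $z$. We may assume that $z$ is not last in $\pi$. Let $y$ be the first vertex of $\sigma$ with $z<_\pi y$. Let $U\neq\emptyset$ be the set of vertices before $y$ in $\sigma$, and let $M=V\setminus U$.

Every $u\in U$ satisfies $u<_\pi z<_\pi y$, and hence $A_{uy}\le A_{uz}$. So the $U$-label of $y$ is at most that of $z$. But $\sigma|_M$ starts at $y$ and ends at $z$, so by (F1) all $U$-labels are equal. Thus $M$ is a module, and $\sigma|_M$ is an SFS order by (F3). By induction, $M$ has a Robinson order $\rho$ ending in $z$.

Let $u\in U$ and $s\in M\setminus\{z\}$. If $z<_\pi s$, then $A_{sz}\ge A_{us}=A_{uz}$. If $s<_\pi z$, then

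$$A_{sz}\ \ge\ A_{sy}\ \ge\ A_{zy}\ \ge\ A_{uy}\ =\ A_{uz}.$$

Here the middle inequality is (F1) for the prefix $\{y\}$ of $\sigma|_M$, and the other two hold because $\pi$ is Robinson.

Since $\rho$ ends in $z$, we get $A_{st}\ge A_{sz}\ge A_{uz}$ whenever $s<_\rho t$. This is (1). By Lemma 1(a), replacing the last vertex $z$ of $\pi|_{U\cup\{z\}}$ by $\rho$ gives the required order. ∎

Let $\emptyset=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_p=V$ be all the common prefixes of two orders $\sigma$ and $\pi$. The *blocks* of $(\sigma,\pi)$ are the sets $B_i=U_i\setminus U_{i-1}$. Both orders list $B_1$ first, then $B_2$, and so on.

**Lemma 3 (blocks).** *Let $\sigma$ be an SFS order, let $\pi$ be a Robinson order, and let $B_1,\dots,B_p$ be the blocks of $(\sigma,\pi)$.*

*(a) Every vertex is constant on each block later than its own.*

*(b) The order $\sigma^+$ lists $B_p$ first, then $B_{p-1}$, and so on.*

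*Proof.* (a) Let $U=U_{i-1}$. On $V\setminus U$, the $U$-labels are nonincreasing along $\sigma$ by (F1). They are also nonincreasing along $\pi$, coordinate by coordinate, because $\pi$ is Robinson. So adding to $U$ the vertices of largest $U$-label gives a larger common prefix. This prefix contains $B_i$. Hence all vertices of $B_i$ have the same $U$-label.

(b) Suppose not. Let $x$ be the first vertex of $\sigma^+$ that precedes, in $\sigma^+$, a vertex $y$ from a block of larger index. Since $x<_\sigma y$, (F2) gives a vertex $u<_{\sigma^+}x$ with $A_{ux}>A_{uy}$. By the choice of $x$, the block index of $u$ is at least that of $y$. There are therefore two cases.

- If $x<_\pi y<_\pi u$, then $A_{ux}\le A_{uy}$.
- If $x<_\pi u<_\pi y$, then $u$ and $y$ lie in the same block, and (a) gives $A_{ux}=A_{xy}\le A_{uy}$.

Both cases contradict $A_{ux}>A_{uy}$. ∎

## 3. Proof of Theorem 1

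If $\sigma_{n-2}$ is Robinson, then $A$ is Robinsonian by definition. Conversely, let $A$ be Robinsonian. For an SFS order $\sigma$, define

$$b(\sigma)=\max_{\pi\text{ Robinson}}\ \bigl(\text{number of blocks of }(\sigma,\pi)\bigr).$$

Then $b(\sigma)=n$ if and only if $\sigma$ is Robinson, and $b(\sigma_0)\ge2$ by Lemma 2. It therefore suffices to prove that

$$b(\sigma^+)\ \ge\ \min\{n,\ b(\sigma)+1\}.\tag{2}$$

Let $\pi$ attain $p=b(\sigma)$, with blocks $B_1,\dots,B_p$. By Lemma 3(b), each set $B_i\cup\dots\cup B_p$ is a common prefix of $\sigma^+$ and $\bar\pi$. Hence $b(\sigma^+)\ge p$.

Suppose that $b(\sigma^+)=p<n$. Then the blocks of $(\sigma^+,\bar\pi)$ are exactly $B_p,\dots,B_1$. Apply Lemma 3(a) to both $(\sigma,\pi)$ and $(\sigma^+,\bar\pi)$. It shows that the vertices on either side of a block are constant on it, so every block is a module.

Since $p<n$, some block $B$ has at least two vertices. By (F3) and Lemma 2, $B$ has a Robinson order $\rho$ with the same last vertex as $\sigma|_B$. Reorder the interval $B$ of $\pi$ by $\rho$. The resulting order is Robinson by Lemma 1(b). It keeps all the prefixes that $\pi$ shared with $\sigma$, and it gains the one ending just before the last vertex of $B$. This contradicts the choice of $\pi$. Thus (2) holds, and $b(\sigma_{n-2})=n$. ∎

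## 4. Two complements

**Starting at an end vertex.** Laurent and Seminaroti also show that one sweep is saved if the initial sweep starts at an end vertex of a Robinson order [8, Theorem 5.8]. This follows from (2) as well.

Let $n\ge3$, and let an SFS order $\tau$ and a Robinson order $\pi$ have the same first vertex. The last block of $(\tau,\pi)$ is a module by Lemma 3(a). Reordering it as in Section 3 makes the last vertices agree too. Hence $b(\tau)\ge3$, and $n-3$ further sweeps give a Robinson order.

**Running time.** The algorithm is unchanged, so its running time is that of [8, Section 6]. We recall the standard implementation by partition refinement [4]. Let $A$ be nonnegative, given by adjacency lists with $m$ nonzero entries. Keep the classes of equal label in a linked list, with each class in tie-breaking order.

When a vertex of degree $d$ is visited, sort its unvisited neighbours by decreasing weight and then by tie-breaking order. For each weight in turn, move the neighbours of that weight out of each class into a new class just before it. This costs $O(1+d\log n)$, so a sweep costs $O(n+m\log n)$. The Robinson property of the final order can be tested row by row within the same bound. The total time is $O(n^2+nm\log n)$.

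## 5. Proof of Theorem 2

We fix $L$ and use induction on $n$. If $L=1$ or $n\le2$, every order is Robinson. Otherwise put $k=2L-2$, and let $z$ be the last vertex of $\sigma_0$. By Lemma 2 there are Robinson orders ending in $z$. Among them, choose $\pi$ sharing the most prefixes with $\sigma_k$. Suppose for a contradiction that $\sigma_k\ne\pi$.

Put $\pi_j=\pi$ for even $j$ and $\pi_j=\bar\pi$ for odd $j$. Call the blocks of $(\sigma_j,\pi_j)$ the *$j$-blocks*. By Lemma 3(b), every $j$-block is a union of $(j+1)$-blocks. Choose a $k$-block $C_k$ with at least two vertices. For $0\le j<k$, let $C_j$ be the $j$-block containing it, and put $C_{-1}=V$. Since $\{z\}$ is a $0$-block,

$$C_k\subseteq C_{k-1}\subseteq\dots\subseteq C_0\subseteq V\setminus\{z\}.$$

**Claim.** *If $M$ is a union of consecutive $k$-blocks and $C_k\subseteq M\subseteq C_0$, then $M$ is not a module.*

Otherwise $\sigma_k|_M$ is Robinson, by (F3) and induction. By Lemma 1(b), reordering the interval $M$ of $\pi$ by $\sigma_k|_M$ gives a Robinson order. It still ends in $z$, and it shares more prefixes with $\sigma_k$. This contradicts the choice of $\pi$ and proves the Claim.

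Let $\mu_j$ be the smallest off-diagonal entry of $A[C_j]$. We show that

$$\mu_j>\mu_{j-2}\qquad(1\le j\le k).\tag{3}$$

Work in the order $\pi_j$. Write $C_j$ as the interval $[\ell,r]$, and let $t$ be the last vertex of $C_{j-1}$. The interval $M=[\ell,t]$ is a union of $j$-blocks, so by the Claim some $u\notin M$ is not constant on $M$. Lemma 3(a), applied to three consecutive sweeps, gives the following.

- *Sweep $j-1$.* Vertices after $t$ are constant on $C_{j-1}\supseteq M$. So $u$ precedes $\ell$, and the Robinson property gives $A_{u\ell}>A_{ut}$.
- *Sweep $j-2$.* Vertices before $C_{j-2}$ are constant on $C_{j-2}\supseteq M$. So $u\in C_{j-2}$. For $j=1$ this conclusion is trivial.
- *Sweep $j$.* The vertex $u$ is constant on $C_j$.

Together these give

$$\mu_j=A_{\ell r}\ \ge\ A_{ur}=A_{u\ell}\ >\ A_{ut}\ \ge\ \mu_{j-2},$$

which is (3). In particular, $\mu_{-1}<\mu_1<\dots<\mu_{k-1}$ are $L$ distinct off-diagonal entries of $A$.

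Finally, by the Claim, some $u\notin C_k$ is not constant on $C_k$. By Lemma 3(a) for sweeps $k$ and $k-1$, this vertex lies neither before $C_k$ nor after $C_{k-1}$ in $\pi_k$. So $u\in C_{k-1}$, and $A[C_{k-1}]$ has an off-diagonal entry larger than $\mu_{k-1}$. This gives $L+1$ distinct entries, a contradiction. ∎

Thus $\min\{n-1,\,2L-1\}$ sweeps always suffice. Tanigawa's matrix of order $n=2L-1$ has entries in $\{0,\dots,L-1\}$ and needs $2L-2$ sweeps for a suitable $\sigma_0$ [8, Section 5.4]. So Theorem 2 is within one sweep of optimal. For $L=2$ it is Corneil's theorem [2]; see [5] for another multisweep treatment of unit interval graphs.

## References

1. M. Carmona, V. Chepoi, G. Naves and P. Préa, *Modules in Robinson spaces*, arXiv:2203.12386.
2. D. G. Corneil, *A simple 3-sweep LBFS algorithm for the recognition of unit interval graphs*, Discrete Appl. Math. 138 (2004), 371–379.
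3. J. Dusart and M. Habib, *A new LBFS-based algorithm for cocomparability graph recognition*, Discrete Appl. Math. 216 (2017), 149–161.
4. M. Habib, R. McConnell, C. Paul and L. Viennot, *Lex-BFS and partition refinement, with applications to transitive orientation, interval graph recognition and consecutive ones testing*, Theoret. Comput. Sci. 234 (2000), 59–84.
5. P. Li and Y. Wu, *A four-sweep LBFS recognition algorithm for interval graphs*, Discrete Math. Theor. Comput. Sci. 16 (2014).
6. R. M. McConnell and J. P. Spinrad, *Ordered vertex partitioning*, Discrete Math. Theor. Comput. Sci. 4 (2000), 45–60.
7. P. Préa and D. Fortin, *An optimal algorithm to recognize Robinsonian dissimilarities*, J. Classification 31 (2014).
8. M. Laurent and M. Seminaroti, *Similarity-First Search: a new algorithm with application to Robinsonian matrix recognition*, SIAM J. Discrete Math. 31 (2017), 1765–1800; arXiv:1601.03521. Result numbers refer to the arXiv text.
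9. M. Laurent, M. Seminaroti and S. Tanigawa, *A structural characterization for certifying Robinsonian matrices*, arXiv:1701.00806.
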